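\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\writhe}{wr}

\title{Augmented Links and the Slice-Bennequin Inequality for Twisted Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

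\begin{document}

\begin{abstract}
For every $n\ge4$ there are closed $n$-braids with arbitrarily large fractional Dehn twist coefficient whose Plamenevskaya invariant vanishes and for which the slice-Bennequin inequality for the Rasmussen invariant is strict. More precisely, a fixed number of full twists on $n$ strands can compensate for all braiding on $j$ of the strands if and only if $j\le\lceil n/2\rceil$. The proof adds the remaining strands one at a time as augmenting circles. As an application, the Hubbard--Saltz invariant $\kappa$ takes arbitrarily large finite values.
\end{abstract}

\maketitle

\section{Introduction}

Two invariants derived from Khovanov homology \cite{Kho} interact closely with braids. Let $\beta\in B_n$ have writhe $\writhe(\beta)$ and closure $\widehat\beta$. Plamenevskaya \cite{Pla06} defined a class $\psi(\beta)\in\Kh(\widehat\beta)$, which is an invariant of the associated transverse link. Rasmussen's invariant \cite{Ras} satisfies the slice-Bennequin inequality \cite{Pla06,Shu}
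\begin{equation}\label{sb}
s(\widehat\beta)\ge\writhe(\beta)-n+1 .
\end{equation}
Equality holds for positive braids, and equality implies $\psi(\beta)\ne0$ \cite{BP}.

A much weaker kind of positivity is measured by the fractional Dehn twist coefficient $\omega\colon B_n\to\mathbb{R}$ \cite{Mal}. This is a homogeneous quasimorphism of defect at most $1$ that vanishes on $B_{n-1}$ and satisfies $\omega(\Delta_n^2\beta)=\omega(\beta)+1$, where $\Delta_n^2$ is the full twist. Braids with large $\omega$ share several properties of positive braids. If $\omega>1$, the transverse invariant in knot Floer homology is nonzero \cite{Pla18}. If $\omega>n-1$, the braid realizes the braid index of its closure \cite{FH}. This leads to the following question; compare the discussions of twisting and concordance invariants in \cite{HKK,Fel}.

\begin{quest}\label{question}
Fix $n$. Is there a constant $c(n)$ such that $\omega(\beta)>c(n)$ forces equality in \eqref{sb}, or at least $\psi(\beta)\neq0$?
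\end{quest}

For $n=3$ the answer is yes, by Martin's computation of $s$ and $\psi$ for $3$-braids \cite{Mar}. Hubbard and Lee \cite{HL} studied $\psi$ under twisting on a proper subset of the strands, and found $4$-braids with small positive $\omega$ and $\psi=0$. To our knowledge the question was open for every $n\ge4$. We answer it in all these cases. Coefficients lie in an arbitrary field $\FF$ unless $\ZZ$ is specified.

\begin{thm}\label{main}
Let $n\ge4$. There are braids $\beta\in B_n$ with $\omega(\beta)$ arbitrarily large, whose closures are knots, such that over every field
\[\psi(\beta)=0\qquad\text{and}\qquad s(\widehat\beta)\ge\writhe(\beta)-n+3 .\]
\end{thm}

This follows from a sharp statement about how much braiding the full twist can absorb. We regard $B_j$ as the subgroup of $B_n$ generated by $\sigma_1,\dots,\sigma_{j-1}$.

\begin{thm}\label{dichotomy}
Let $2\le j<n$.
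\begin{enumerate}[(a)]
\item If $j>\lceil n/2\rceil$, $N\ge0$ and $2k(j-1)>Nn(n-1)$, then $\psi(\Delta_n^{2N}\Delta_j^{-2k})=0$.
\item If $j\le\lceil n/2\rceil$, there is an $N_0$, depending only on $n$, with the following property. Let $N\ge N_0$, and let $\gamma$ be a braid word in which only $\sigma_1,\dots,\sigma_{j-1}$ occur with negative exponents. Then equality holds in \eqref{sb} for $\Delta_n^{2N}\gamma$, and $\psi(\Delta_n^{2N}\gamma)\neq0$.
\end{enumerate}
\end{thm}

For example, $\psi(\Delta_4^{2N}\Delta_3^{-2k})=0$ whenever $k>3N$, although this braid has $\omega=N$.

Hubbard and Saltz \cite{HS} refined $\psi$ to a conjugacy invariant $\kappa(\beta)\in\{2,4,\dots\}\cup\{\infty\}$, which records how much of the annular filtration is needed to kill $\psi$. As far as we know, it was also open whether its finite values are bounded.

\begin{thm}\label{kappa}
In the situation of Theorem \ref{dichotomy}(a), if $N$ is large enough in terms of $n$, then
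\[2(n-j+1)\le\kappa(\Delta_n^{2N}\Delta_j^{-2k})<\infty .\]
\end{thm}

Taking $j=\lceil n/2\rceil+1$ gives the following.

\begin{cor}\label{long}
For every $n\ge4$ there is an $n$-braid with $2\lfloor n/2\rfloor\le\kappa<\infty$. In particular, the spectral sequence from annular Khovanov homology to Khovanov homology can be arbitrarily long.
\end{cor}

One step of our method draws on Yang's work on augmented links \cite{Yang}. The augmentation of an annular link is its union with the axis. Yang separates the crossings on this augmenting circle from the others, and shows that on a crossingless link the circle only shifts gradings, by an amount determined by the annular degree. The closure of $\Delta_n^2$ is the augmentation of the closure of $\Delta_{n-1}^2$. We prove a version of Yang's computation for tangles and use it to pass from $j$ strands to $n$ strands, one circle at a time. Each circle imposes a single relation. A comparison of degrees shows that these relations cannot kill a certain periodicity operator $u$ when $n\le 2j-2$. On the other hand, $u$ would be nilpotent if $\psi$ were nonzero.

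Several other ideas are borrowed. Infinite twists go back to Sto\v si\'c \cite{Sto} and Rozansky \cite{Roz}. The operator $u$, and the description of its cone in Section \ref{stable}, are versions of Hogancamp's polynomial action \cite{Hog} on the Cooper--Krushkal projector \cite{CK}. The maps $\iota_n$ and $\alpha_n$ below are eigenmaps in the sense of Elias and Hogancamp \cite{EH}. The threshold $\lceil n/2\rceil$ was suggested by the model of Gorsky, Oblomkov and Rasmussen \cite{GOR}, which the proofs do not use. Beyond the foundations, the only result we quote is a theorem of Ren \cite{Ren}. We do not address the analogue of Question \ref{question} for the Ozsv\'ath--Szab\'o invariant $\tau$.

Section 2 fixes conventions. Section 3 studies a single augmenting circle. The theorems are proved in Section 4.

\section{Review of tangle complexes and braid invariants}

\subsection{Tangles and traces}
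We use Bar-Natan's category of planar tangles and dotted cobordisms \cite{BN05,BN07}, with Frobenius algebra $\FF[X]/(X^2)$. A \emph{diagram} is a crossingless tangle without closed components. Its \emph{through-degree} is the number of arcs joining its top to its bottom. Let $\KK_n$ be the homotopy category of bounded complexes of tangles with $n$ top and $n$ bottom endpoints. By delooping, we may assume that all terms are shifted diagrams.

Bidegrees are written $(h,q)$. The differential has degree $(1,0)$ and a dot has degree $(0,-2)$. The shift $[h,q]$ moves degree $(0,0)$ to degree $(h,q)$, so the cone of $Y\to Z$ contains $Y[-1,0]$. Stacking is written as a product, with unit $\one$. We regard $\KK_j$ as part of $\KK_n$ by adding vertical strands on the right. Write $e_i=\cup_i\cap_i$ for the Temperley--Lieb generators. A diagram in $\KK_n$ of through-degree less than $n$ has the form $\cup_iD$ for some $i$.

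We normalize braid complexes so that the identity resolution lies in degree $(0,0)$:
\[\sigma_i=(\one\to e_i[1,1]),\qquad\sigma_i^{-1}=(e_i[-1,-1]\to\one).\]

Let $\tr\colon\KK_n\to\KK_{n-1}$ close up the last strand and shift by $[0,-1]$. Thus $\tr(\one)=\one\oplus\one[0,-2]$, the summands corresponding to the labels $1$ and $X$ on the new circle. For $Y,Y'\in\KK_{n-1}$ we have $\tr(YZY')=Y\tr(Z)Y'$. On diagrams, $\tr$ raises the through-degree by at most one. Let $\Tr(Z)$ be the homology of $\tr^n(Z)$, that is, the Khovanov homology of the closure. Its part in degree $(h,q)$ is the space of morphisms $\one[h,q]\to Z$. There is a natural isomorphism $\Tr(YZ)\cong\Tr(ZY)$.

Given $Z\in\KK_n$, discard all terms of through-degree less than $n$ and set the dots on the remaining copies of $\one$ to zero. We write $\Top(Z)$ for the homology of the resulting complex of graded vector spaces. It is the top annular degree of the annular Khovanov homology \cite{APS} of the closure. We have $\Top(YZ)=\Top(Y)\otimes\Top(Z)$, and $\Top(\beta)=\FF$ in degree $(0,0)$ for every braid $\beta$.

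Call $Z\in\KK_n$ \emph{lower} if it is homotopy equivalent to a complex of diagrams of through-degree less than $n$. Lower complexes are closed under cones and under multiplication on either side. Moreover,
\begin{equation}\label{lower}
Z\text{ is lower}\iff\Top(Z)=0 .
\end{equation}
Indeed, after Gaussian elimination of all isomorphisms between copies of $\one$, the complex computing $\Top(Z)$ has zero differential.

\subsection{Invariants of closed braids}
Let $\CKh(\beta)$ be the Khovanov complex of the closure of a braid word. The cycle $\psi(\beta)$ is the identity resolution with all circles labelled $X$. We shift the grading of $\CKh(\beta)$ so that $\psi$ has degree $(0,0)$. All quantum degrees are then even.

The deformation $X^2=X$ has the same generators and is filtered by the subcomplexes $\mathcal F^{\ge q}$. Its homology has a basis of canonical classes indexed by the orientations of the link. The braid orientation gives a cycle $\mathfrak s$ on the identity resolution, equal to $\pm\psi$ plus terms of higher quantum degree. If $\deg[\mathfrak s]\ge0$ denotes the filtration degree of its class, then \cite{Ras,BW,LS}
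\[s(\widehat\beta)=\writhe(\beta)-n+1+\deg[\mathfrak s].\]
We call $\beta$ \emph{sharp} if $\deg[\mathfrak s]=0$. Positive braids are sharp, since their complexes vanish in negative homological degrees.

The following facts are standard; see \cite{Pla06,BP}.

\begin{lem}\label{basic}
Let $\beta$ be a braid word and $\bar\beta$ its mirror.
\begin{enumerate}[(i)]
\item $\psi(\beta)\neq0$ if and only if there is a morphism $z\colon\one\to\bar\beta$ with $\Top(z)\neq0$.
\item If $\psi(\beta)=0$, then $\deg[\mathfrak s]\ge2$.
\item Let $\beta'$ be obtained from $\beta$ by inserting positive generators. If $\psi(\beta')=0$, then $\psi(\beta)=0$. If $\beta$ is sharp, then so is $\beta'$.
\end{enumerate}
\end{lem}

\begin{proof}
The complexes of $\beta$ and $\bar\beta$ are dual. Under this duality, pairing with $\psi(\beta)$ is the functional $z\mapsto\Top(z)$. This gives (i). For (ii), if $\psi$ is the Khovanov boundary of a homogeneous chain $y$, then subtracting the deformed boundary of $\pm y$ from $\mathfrak s$ gives a cycle in $\mathcal F^{\ge2}$. For (iii), projecting to the identity resolutions of the new crossings gives a filtered chain map $\CKh(\beta')\to\CKh(\beta)$ that preserves $\psi$ and $\mathfrak s$.
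\end{proof}

The annular degree $f$ of a generator is the number of essential circles labelled $1$ minus the number labelled $X$. Maps induced by dotted cobordisms in the annulus do not increase $f$. Hence the generators with $f\le i$ span a subcomplex $F_i$ of $\CKh(\beta)$ \cite{Rob}, and $F_{-n}$ is spanned by $\psi$. Following \cite{HS}, set
\[\kappa(\beta)=n+\min\{i:[\psi]=0\text{ in }H(F_i)\},\]
with $\kappa(\beta)=\infty$ if $\psi(\beta)\ne0$.

\section{The augmenting circle}

\subsection{Full twists}
Let $T_n$ be the complex of the negative full twist $\Delta_n^{-2}$, with $T_0=T_1=\one$. Let $\iota_n\colon\one\to T_n$ be the inclusion of the identity resolution. Its cone is lower. Put
\[v_n=(2-2n,\,-2n).\]

\begin{lem}\label{slide}
For $1\le i<n$ and $l\in\ZZ$ we have $T_n^l\cup_i\simeq\cup_iT_{n-2}^l[lv_n]$.
\end{lem}

\begin{proof}
It suffices to treat $l=1$. The two tangles are isotopic. Orient them so that all strands but one leg of the cup are parallel. Then $2(n-1)$ of the crossings of $T_n$ are positive. The usual oriented complexes are obtained from ours by the shifts $[2n-2,\,6(n-1)-n(n-1)]$ on the left and $[0,\,-(n-2)(n-3)]$ on the right. The second shift minus the first is $v_n$.
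\end{proof}

We need a second map into $T_n$, which comes from the following result.

\begin{thm}[{Ren \cite[Theorem 2.1(1) and Corollary 2.2]{Ren}}]\label{ren}
Let $n\ge2$ and let $U$ be the unknot. The saddle cobordism $T(n-2,n-2)\sqcup U\to T(n,n)$ between positive torus links induces an isomorphism
\[\ZZ\cong\Kh^{0,\,(n-2)(n-4)-1}(T(n-2,n-2)\sqcup U;\ZZ)\longrightarrow\Kh^{2n-2,\,n^2}(T(n,n);\ZZ).\]
\end{thm}

Here the saddle is the closure of $\Delta_n^2e_i\to\Delta_n^2$. The choice of $i$ does not matter, because these saddles are related by isotopies that permute the components of $T(n,n)$ cyclically.

\begin{prop}\label{alpha}
For $n\ge2$ there is a morphism $\alpha_n\colon\one[v_n]\to T_n$ such that, for every $i$, Lemma \ref{slide} identifies $\alpha_n\cup_i$ with a nonzero multiple of $\cup_i\iota_{n-2}[v_n]$. Consequently, if
\[C_n=\Cone(\alpha_n),\]
then $C_n\cup_i$ is homotopy equivalent to a complex of diagrams of through-degree at most $n-4$.
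\end{prop}

\begin{proof}
The generator of the target in Theorem \ref{ren} stays nonzero over $\FF$. Choose a class of the mirror link that pairs nontrivially with it. In our normalization this class lies in $\Tr(T_n)$ in degree $v_n$, so it is a morphism $\alpha_n\colon\one[v_n]\to T_n$. By duality, its image under each saddle map $\Tr(T_n)\to\Tr(T_ne_i)$ is nonzero. That image factors through $\alpha_ne_i$, so $\alpha_n\cup_i\neq0$.

By Lemma \ref{slide}, $\alpha_n\cup_i$ is a degree-zero morphism $\cup_i\to\cup_iT_{n-2}$. The only term of the target in homological degree $0$ is $\cup_i$, whose degree-zero endomorphisms are scalars. So the morphism is a multiple of $\cup_i\iota_{n-2}$. Finally, $\Cone(\iota_{n-2})$ is lower in $\KK_{n-2}$.
\end{proof}

\subsection{Top homology}
Let $J_1=\one$ and $J_{m+1}=\sigma_m^{-1}J_m\sigma_m^{-1}$, so that $T_{m+1}\simeq T_mJ_{m+1}$. The tangle
\[A_m=\tr(J_{m+1})\in\KK_m\]
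consists of $m$ vertical strands together with an augmenting circle. The next lemma is our counterpart of Yang's computation for crossingless annular links \cite[Section 3]{Yang}.

\begin{lem}\label{belt}
We have $\Top(A_m)=\FF\oplus\FF[v_{m+1}]$. The first summand is generated by the identity resolution with its circle labelled $1$.
\end{lem}

\begin{proof}
The tangle $A_0$ is a circle and $v_1=(0,-2)$, so the claim holds for $m=0$. For $m\ge1$, filter by the resolutions of the two crossings $\sigma_m^{-1}$. This presents $A_m$ as the total complex of
\[A_{m-1}[-2,-2]\longrightarrow J_m[-1,-2]^{\oplus2}\longrightarrow J_m\oplus J_m[0,-2].\]
Apply $\Top$ and take homology with respect to the other crossings first. By induction we obtain
\[\FF[-2,-2]\oplus\FF[v_{m+1}]\longrightarrow\FF[-1,-2]^{\oplus2}\longrightarrow\FF\oplus\FF[0,-2].\]
In quantum degree $-2$ this is a complex $\FF\to\FF^2\to\FF$. Its first map merges a circle labelled $1$ into a strand, and its second splits off a circle labelled $X$. Both maps are nonzero, so this complex is exact. The two remaining generators have different quantum degrees, and therefore survive.
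\end{proof}

Let $n\ge2$ and let $\eta\colon\one\to\tr(\one)$ label the new circle by $1$. In $\KK_{n-1}$ define
\[b=\tr(\iota_n)\circ\eta\colon\one\to\tr(T_n),\qquad a=\tr(\alpha_n)\circ\eta\colon\one[v_n]\to\tr(T_n).\]

\begin{prop}\label{basis}
The cone of $(b,a)\colon\one\oplus\one[v_n]\to\tr(T_n)$ is lower.
\end{prop}

\begin{proof}
Since $\tr(T_n)\simeq T_{n-1}A_{n-1}$, Lemma \ref{belt} gives $\Top(\tr T_n)=\FF\oplus\FF[v_n]$ and $\Top(b)\neq0$. By \eqref{lower}, it remains to show $\Top(a)\ne0$.

Let $S$ be the saddle from $\one$ to $e_{n-1}$. Up to grading shifts,
\[\tr(T_nS)\circ a=\tr(\alpha_ne_{n-1})\circ\tr(S)\circ\eta .\]
Now $\tr(S)\circ\eta$ is the identity. By Proposition \ref{alpha}, $\tr(\alpha_ne_{n-1})$ is identified with a nonzero multiple of $\tr(\cup_{n-1}\iota_{n-2}\cap_{n-1})$, which is $\iota_{n-2}$ with one vertical strand added. So $\Top$ of the composite is nonzero.
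\end{proof}

\subsection{Adding a strand}

\begin{defn}
A linear functor $\Theta$ from $\KK_m$ to bigraded vector spaces is \emph{admissible} if it commutes with shifts, takes cones to long exact sequences, and vanishes on lower complexes. Its \emph{augmentation} is the functor on $\KK_{m+1}$ given by
\[\Theta^+(Z)=\Theta(\tr(C_{m+1}Z)).\]
\end{defn}

Put $v_n'=v_n+(0,-2)$.

\begin{prop}\label{step}
Let $n\ge2$ and let $\Theta$ be admissible on $\KK_{n-1}$. Then $\Theta^+$ is admissible. For $Z\in\KK_{n-1}$ there are a map $\theta\colon\Theta(Z)[v_n']\to\Theta(Z)$ and an exact sequence
\[0\to\coker\theta\to\Theta^+(Z)\to(\ker\theta)[-1,0]\to0,\]
both natural in $Z$.
\end{prop}

\begin{proof}
Let $Z\in\KK_n$ be lower. By Proposition \ref{alpha}, $C_nZ$ is built from diagrams of through-degree at most $n-4$. Hence $\tr(C_nZ)$ is built from diagrams of through-degree at most $n-3$, and is lower in $\KK_{n-1}$. Thus $\Theta^+$ is admissible.

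For $Z\in\KK_{n-1}$, the complex $\tr(C_nZ)=\tr(C_n)Z$ is the cone of a map
\[Z[v_n]\oplus Z[v_n']\to\tr(T_n)Z\]
whose first component is $aZ$. By Proposition \ref{basis}, the maps $bZ$ and $aZ$ give a natural isomorphism $\Theta(Z)\oplus\Theta(Z)[v_n]\cong\Theta(\tr(T_n)Z)$. So after applying $\Theta$, the first summand of the source maps identically onto the second summand of the target. Cancel these summands, and let $\theta$ be the remaining component.
\end{proof}

\section{Twisted braids}

For $j\ge2$ put
\[\lambda_j=\frac{j}{j-1},\qquad\varphi_j(h,q)=q-\lambda_jh .\]
Then $\varphi_j(v_j)=0$ and $\varphi_j(-1,0)=\lambda_j\le2$. We also have
\begin{equation}\label{slope}
\varphi_j(v_i')=\frac{2(i+1-2j)}{j-1}.
\end{equation}

\subsection{The periodicity operator}\label{stable}
Let $\Theta$ be admissible on $\KK_n$, and let $2\le j\le n$. Since $\Cone(\iota_j)$ is lower, the formula
\[u=\Theta(\iota_jZ)^{-1}\circ\Theta(\alpha_jZ)\]
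defines an endomorphism of $\Theta(Z)$ of degree $v_j$, natural in $Z$. Let $\alpha_j^k$ and $\iota_j^k$ be the $k$-fold stacked products, which are maps into $T_j^k$. Since $\alpha_j^k=(\alpha_jT_j^{k-1})\circ\alpha_j^{k-1}$, naturality and induction give
\begin{equation}\label{power}
\Theta(\alpha_j^k)=\Theta(\iota_j^k)\circ u^k\quad\text{on }\Theta(\one).
\end{equation}

For $j\ge1$ and $Z\in\KK_j$ define
\[\Theta_j(Z)=\varinjlim_l\Tr(T_j^lZ),\qquad E_j=\Theta_j(\one),\]
where the transition maps are $\iota_jT_j^lZ$. By Lemma \ref{slide}, $T_j^l\cup_i$ is equivalent to a complex in homological degrees at most $-2(j-1)l$. Hence $\Theta_j$ is admissible. The space $E_j$ is supported in $h\le0$. It contains the class $1$ represented by the maps $\iota_j^l$, which is nonzero because $\Top(\iota_j^l)\ne0$.

\begin{lem}\label{swap}
For $j\ge2$ we have $\Theta_j(C_j)\cong\Theta_{j-1}^+(\one)$.
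\end{lem}

\begin{proof}
We compute the colimit of $\Tr(T_{j-1}^{l'}C_jT_j^l)$ over $l$ and $l'$ in two ways. For fixed $l$, the colimit over $l'$ is $\Theta_{j-1}^+(T_j^l)$. For fixed $l'$, the colimit over $l$ is $\Theta_j(T_{j-1}^{l'}C_j)$, by cyclicity of $\Tr$. In both cases the remaining transition maps are isomorphisms, because they are induced by maps with lower cones and the functors are admissible.
\end{proof}

\begin{prop}\label{nonnil}
For $j\ge2$, the space $E_j$ is supported in $\varphi_j\le0$, and $u^k\cdot1\neq0$ for all $k\ge0$.
\end{prop}

\begin{proof}
We first note that $E_{j-1}$ is supported in $\varphi_j\le0$. For $j=2$ this holds because $E_1=\FF\oplus\FF[0,-2]$. For $j>2$ it follows by induction, since $\varphi_j\le\varphi_{j-1}$ where $h\le0$.

Now $\varphi_j(v_j'+(-1,0))=\lambda_j-2\le0$. So Proposition \ref{step} and Lemma \ref{swap} show that $\Theta_j(C_j)$ is supported in $\varphi_j\le0$. The definition of $C_j$ gives an exact sequence
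\[0\to E_j/uE_j\to\Theta_j(C_j)\to(\ker u)[v_j+(-1,0)]\to0,\]
with $\ker u\subset E_j$. Therefore $E_j/uE_j$ lies in $\varphi_j\le0$, and $\ker u$ lies in $\varphi_j\le-\lambda_j$.

The operator $u$ strictly lowers $h$, and $E_j$ lies in $h\le0$. So $E_j$ is generated over $\FF[u]$ by homogeneous lifts of elements of $E_j/uE_j$. As $u$ preserves $\varphi_j$, the first claim follows. Also $u$ is injective on the part with $\varphi_j=0$, which contains $1$. This proves the second claim.
\end{proof}

\subsection{Vanishing}
Fix $j\ge2$. Define admissible functors on $\KK_i$, for $i\ge j$, by
\[\Theta_{j,j}=\Theta_j,\qquad\Theta_{j,i}=\Theta_{j,i-1}^+ .\]
Put $M_i=\Theta_{j,i}(\one)$. This is an $\FF[u]$-module, where $u$ is always defined using $\alpha_j$ and $\iota_j$.

\begin{prop}\label{survive}
If $j\le i\le2j-2$, then $\varphi_j$ is bounded above on $M_i$, and $M_i[u^{-1}]\neq0$.
\end{prop}

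\begin{proof}
The case $i=j$ is Proposition \ref{nonnil}. For $i>j$, Proposition \ref{step} gives a map $\theta\colon M_{i-1}[v_i']\to M_{i-1}$ and an exact sequence
\[0\to\coker\theta\to M_i\to(\ker\theta)[-1,0]\to0 .\]
All these maps commute with $u$, by naturality with respect to $\alpha_j$ and $\iota_j$. The upper bound on $\varphi_j$ follows by induction.

The nonzero module $M_{i-1}[u^{-1}]$ is graded by $\varphi_j$, whose values form a discrete set that is bounded above. By \eqref{slope}, $\theta$ strictly lowers $\varphi_j$. Hence the nonzero part with the largest value of $\varphi_j$ is not in the image of $\theta$. Thus $(\coker\theta)[u^{-1}]\ne0$, and this module embeds in $M_i[u^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
The condition $j>\lceil n/2\rceil$ says that $n\le2j-2$. Suppose that $\psi(\Delta_n^{2N}\Delta_j^{-2k})\ne0$. Lemma \ref{basic}(i) gives a morphism $\one\to T_n^NT_j^{-k}$ that is nonzero on $\Top$. Multiplying by $T_j^k$, we obtain
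\[z\colon T_j^k\to T_n^N\quad\text{with}\quad\Top(z)\neq0 .\]
Both $\Top$ spaces are one-dimensional, so $\Cone(z)$ is lower by \eqref{lower}.

Let $\Theta=\Theta_{j,n}$. Then $\Theta(z)$ and $\Theta(\iota_j^k)$ are isomorphisms, and $u^k\neq0$ on $M_n$ by Proposition \ref{survive}. By \eqref{power}, $\Theta(z\circ\alpha_j^k)\ne0$. Hence
\[z\circ\alpha_j^k\colon\one[kv_j]\to T_n^N\]
is a nonzero element of $\Tr(T_n^N)$ in homological degree $-2k(j-1)$. But $T_n^N$ has only $Nn(n-1)$ crossings. Therefore $2k(j-1)\le Nn(n-1)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge4$ we have $n-1>\lceil n/2\rceil$. Given $N$, choose $k$ with $2k(n-2)>Nn(n-1)$, and put
\[\beta=\Delta_n^{2N}\Delta_{n-1}^{-2k}\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}.\]
Its closure is a knot. Theorem \ref{dichotomy}(a) and Lemma \ref{basic}(iii) give $\psi(\beta)=0$, and Lemma \ref{basic}(ii) gives the bound on $s$. The braid $\Delta_n^{-2N}\beta$ is the product of an element of $B_{n-1}$ and a conjugate of $\sigma_1^{-1}$. Hence $\omega(\beta)\ge N-1$.
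\end{proof}

\subsection{Non-vanishing}
Fix $2\le j<n$, and write $\varphi=\varphi_j$ and $d=2j-n$. Say that a complex has \emph{weight at least $\mu$} if it is homotopy equivalent to one in which every term $D[h,q]$ of through-degree at least $d$ has $\varphi(h,q)\ge\mu$. If $Y\to Y'\to Y''$ is an exact triangle and $Y,Y''$ have weight at least $\mu$, then so does $Y'$. Under products, lower bounds for the weight add, up to a bounded loss from delooping. Below, $c$ denotes constants that depend only on $n$.

\begin{lem}\label{weight}
For all $i,k\ge0$, the complex $T_n^i\Cone(\iota_n)T_j^{-k}$ has weight at least $2i/(j-1)-c$.
\end{lem}

\begin{proof}
For $0\le2r\le m\le n$ put
\[v_{m,r}=v_m+v_{m-2}+\dots+v_{m-2r+2}=-\bigl(2r(m-r),\,2r(m-r+1)\bigr).\]
Then
\begin{equation}\label{eigen}
\varphi(v_{m,r})=\frac{2r(m-r-j+1)}{j-1}.
\end{equation}
Fix $\epsilon=\pm1$. Let $\mu_m$ be the minimum of $\epsilon\varphi(v_{m,r})$ over those $r\ge0$ with $m-2r\ge\max(d,0)$. Let $\mu_m'$ be the same minimum with $r\ge1$. We claim that for $l\ge0$:
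\begin{itemize}
\item $T_m^{\epsilon l}\Cone(\iota_m)$ has weight at least $l\mu_m'-c$;
\item $T_m^{\epsilon l}$ has weight at least $l\mu_m-c$.
\end{itemize}
If the range of $r$ is empty, the corresponding claim is vacuous, since no term has through-degree at least $d$. Both claims are clear for $m\le1$.

For $m\ge2$, the complex $\Cone(\iota_m)$ is built from a fixed finite list of shifted diagrams $\cup_pD$. Lemma \ref{slide} gives
\[T_m^{\epsilon l}\cup_pD\simeq\cup_pT_{m-2}^{\epsilon l}D[\epsilon lv_m].\]
Since $\mu_m'=\epsilon\varphi(v_m)+\mu_{m-2}$, the first claim follows from the second claim for $m-2$.

Next, use the triangles $T_m^t\to T_m^{t+1}\to T_m^t\Cone(\iota_m)$. They show that $T_m^{\epsilon l}$ is built from $\one$ and the complexes $T_m^{\epsilon l'}\Cone(\iota_m)$ with $0\le l'\le l$, each shifted by at most one homological degree. Since $\mu_m=\min(0,\mu_m')$, the second claim follows.

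Now take $m=j$ and $\epsilon=-1$. By \eqref{eigen}, $\varphi(v_{j,r})\le0$ for all $r$, so $T_j^{-k}$ has weight at least $-c$ in $\KK_j$. The same proof applies with no restriction on through-degrees, so this bound holds for all terms, and hence also in $\KK_n$.

Finally take $m=n$ and $\epsilon=1$. The condition $n-2r\ge d$ means $r\le n-j$, so \eqref{eigen} gives $\mu_n'\ge2/(j-1)$. Multiplying the two complexes proves the lemma.
\end{proof}

Fix $k\ge0$ and put $\beta_i=\Delta_n^{2i}\Delta_j^{-2k}$. Projecting one full twist onto its identity resolution gives an exact sequence
\begin{equation}\label{ses}
0\to R_i\to\CKh(\beta_{i+1})\xrightarrow{\ \pi\ }\CKh(\beta_i)\to0,
\end{equation}
with $\pi(\psi)=\psi$. Up to homotopy, $R_i$ is dual to the closure of the complex in Lemma \ref{weight}. Homotopy equivalences of tangle complexes respect the annular filtration on closures, and the closure of a diagram of through-degree $t$ has only generators with $|f|\le t$. So there is an $N_0$, depending only on $n$, such that the following hold for all $i\ge N_0$ and all $k$.
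\begin{enumerate}[(A)]
\item If $j\le\lceil n/2\rceil$, then $H(R_i)$ is supported in $\varphi<0$. Indeed, in this case every diagram in $\KK_n$ has through-degree at least $d$.
\item If $j>\lceil n/2\rceil$, then $H(F_{-d}R_i)$ is supported in $\varphi<0$.
\end{enumerate}
Note also that for $M>k$, the braid $\beta_M$ is a positive pure braid, and any two components of its closure have positive linking number.

\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
Deleting the letters $\sigma_j,\dots,\sigma_{n-1}$ from $\gamma$ leaves an element of $B_j$. For large $k$, this element is the product of $\Delta_j^{-2k}$ and a positive braid. By Lemma \ref{basic}(ii) and (iii), it therefore suffices to show that $\beta_N$ is sharp for all $N\ge N_0$ and all $k$.

Suppose it is not. Then, in the deformed complex of $\beta_N$, the class $[\mathfrak s]$ is represented by a cycle $y_N\in\mathcal F^{\ge2}$. The sequence \eqref{ses} remains exact after deformation and after passing to $\mathcal F^{\ge2}$. If $q\ge2$, then $\varphi(1,q)\ge0$. So (A) implies $H^1(\mathcal F^{\ge2}R_i)=0$ for $i\ge N$. Hence $y_N$ lifts successively to cycles $y_i\in\mathcal F^{\ge2}$ in the deformed complexes of all the $\beta_i$ with $i\ge N$.

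Take $M>\max(k,N)$. As all linking numbers of $\widehat\beta_M$ are positive, its deformed homology in degree $0$ is spanned by the canonical classes of the braid orientation and its reverse. The projection to $\beta_N$ sends them to the corresponding canonical classes, which are linearly independent. It follows that $[y_M]=[\mathfrak s]$. So the positive braid $\beta_M$ is not sharp, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Finiteness of $\kappa$ is Theorem \ref{dichotomy}(a). Let $N\ge N_0$ and $M>\max(k,N)$. Since $\beta_M$ is positive, $\psi(\beta_M)$ is nonzero in Khovanov homology, and hence in $H(F_{-d})$. By (B) and \eqref{ses}, the map $\pi$ is injective on $H(F_{-d})$ in degree $(0,0)$ for each $i\ge N$. Therefore $\psi(\beta_N)\ne0$ in $H(F_{-d})$. The annular degrees all have the parity of $n$, so
\[\kappa(\beta_N)\ge n-d+2=2(n-j+1).\qedhere\]
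\end{proof}

\begin{proof}[Proof of Corollary \ref{long}]
For $n\ge4$, the integer $j=\lceil n/2\rceil+1$ is less than $n$, and $n-j+1=\lfloor n/2\rfloor$. So Theorem \ref{kappa} gives the first statement. In the spectral sequence of the annular filtration, $\psi$ spans the lowest filtration level. When $\kappa$ is finite, $\psi$ is killed by a differential that lowers the annular degree by exactly $\kappa$.
\end{proof}

\end{document}
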